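\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{Quantization of linear recurrences in cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum cluster algebra, linear recurrence, theta basis, $T$-system}

\begin{abstract}
Let $\varphi$ be a cluster automorphism of a skew-symmetric quantum cluster algebra. We prove that the $\varphi$-orbits of all its elements satisfy linear recurrences with constant coefficients if and only if the orbits of the classical initial cluster variables do. The quantum coefficients can be chosen $\varphi$-invariant and in a single commutative field. We also treat the canonical quantization of the reduced cluster map of an arbitrary quiver. This gives quantum linear relations in all affine types $\widetilde A,\widetilde D,\widetilde E$ and for the $T$-systems of type $\widetilde A\otimes A$.
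\end{abstract}

\maketitle

\section{Introduction}

Cluster algebras were introduced by Fomin and Zelevinsky \cite{FZ}, and their quantum deformations by Berenstein and Zelevinsky \cite{BZ} and by Fock and Goncharov \cite{FG}. A sequence of mutations which returns a quiver to itself defines an automorphism $\varphi$ of the cluster algebra, and hence a nonlinear discrete dynamical system. Friezes, $Q$-systems and $T$-systems arise in this way.

Some of these systems are \emph{linearizable}: for each initial cluster variable $x$, the sequence $(\varphi^t(x))_t$ satisfies a linear recurrence whose coefficients do not depend on $t$. For friezes of affine quivers this was proved by Assem, Reutenauer and Smith \cite{ARS} in types $\widetilde A,\widetilde D$ and by Keller and Scherotzke \cite{KS} in general. Fordy and Hone \cite{FH} and Pallister \cite{P} related such recurrences to the integrability of the reduced cluster map. For $T$-systems of type $\widetilde A_{2n-1}\otimes A_m$, linearizability is due to Pylyavskyy \cite{Py} and to Galashin and Pylyavskyy \cite{GP}, who conjectured it for all affine $\boxtimes$ finite quivers. Recent work on the affine case uses theta functions \cite{PS,RS}.

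Quantum linear relations have been found in particular families by explicit computation. Di Francesco and Kedem \cite{DK} obtained them for the quantum $Q$-systems of type $A$ by means of paths and quasi-determinants. Ding, Xu and Chen \cite{DXC} obtained them in type $\widetilde A_{2n-1,1}$ from cluster multiplication formulas, with a Chebyshev polynomial as coefficient. The general question is whether linearizability survives quantization. There is no formal reason for this, since neither a conserved quantity nor a linear dependence has to persist under deformation.

In this paper we answer the question for all skew-symmetric quantum cluster algebras. We make no assumption of acyclicity or of the existence of a reddening sequence. Let $\F$ be the ambient skew field.

\begin{theorem}\label{main}
Let $\varphi$ be a cluster automorphism of a skew-symmetric quantum cluster algebra. The following are equivalent.
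\begin{enumerate}
\item For every classical initial cluster variable $x_i$, the sequence $(\varphi^t(x_i))_t$ satisfies a nontrivial linear recurrence over $\Q(x_1,\dots,x_m)$.
\item For every quantum initial cluster variable $X_i$, the sequence $(\varphi^t(X_i))_t$ satisfies a nontrivial left linear recurrence over $\F$.
\item There are an integer $N\ge1$ and a commutative subfield $C\subset\F$ such that every element $f$ of the quantum cluster algebra satisfies a relation
\begin{equation}\label{rel}
\varphi^{t+rN}(f)+\sum_{j=0}^{r-1}a_j\,\varphi^{t+jN}(f)=0\qquad(t\in\Z)
\end{equation}
with $\varphi$-invariant coefficients $a_j\in C$.
\end{enumerate}
One can choose $C$ to commute with every $\varphi$-periodic element of the algebra.
\end{theorem}

If the exchange matrix is singular, then the coefficient-free cluster algebra has no compatible pair. Its reduced algebra still has a canonical quantization, recalled in Section 2, and we prove the corresponding statement.

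\begin{theorem}\label{main2}
Let $Q$ be a connected quiver without loops or $2$-cycles and with at least two vertices. Let $\varphi$ be a cluster automorphism of its coefficient-free cluster algebra satisfying condition {\rm(1)} above. Then condition {\rm(3)} holds for the reduced quantum algebra of $Q$.
\end{theorem}

The proofs rest on the positivity of the quantum theta basis, due to Davison and Mandel \cite{DM}. Positivity ensures that no term disappears at $q=1$, a principle also used in \cite{DM,DXC}. We apply it to show that the theta functions whose orbits grow at a bounded rate span a bimodule of finite rank over the periodic elements. The classical recurrences are needed only to count these theta functions.

The paper is organized as follows. Section 2 introduces positive systems, which record the properties of the theta basis that we need. Section 3 studies their classical linear relations. In Section 4 we construct the quantum relations, prove the two theorems and give applications. The appendix verifies that theta bases give positive systems.

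\section{Preliminaries}

\subsection{Quantum cluster algebras}
Put $v=q^{1/2}$. Let $L\cong\Z^m$ be a lattice with an integral skew-symmetric form $\Lambda$. The quantum torus $\T_v$ is the $\Z[v^{\pm1}]$-algebra with basis $\{X^e\}_{e\in L}$ and product $X^eX^f=v^{\Lambda(e,f)}X^{e+f}$. Let $\F$ be its skew field of fractions. We write $f\mapsto\bar f$ for the specialization $\T_v\to\T=\Z[L]$ at $v=1$, and $K$ for the field of fractions of $\T$. Every $\Z[v^{\pm1}]$-subalgebra of $\T_v$ is a domain of finite Gelfand--Kirillov dimension, hence an Ore domain \cite{KL}.

A \emph{skew-symmetric quantum cluster algebra} is the algebra attached in \cite{BZ} to a pair $(\Lambda,\tilde B)$ with $\tilde B^{tr}\Lambda=(d\,\mathbf I\,|\,0)$ for some $d>0$. The frozen variables are inverted. Suppose that a sequence of mutations, followed by a relabeling which preserves the set of frozen indices, takes $(\Lambda,\tilde B)$ to itself. The map sending the initial variables to the new ones is called a \emph{cluster automorphism}. We denote it, and its classical counterpart, by $\varphi$.

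Now let $B$ be the $n\times n$ exchange matrix of a quiver $Q$. The quantum Poisson torus of \cite{FG} is the quantum torus of $(\Z^n,B)$. Setting its central monomials $X^u$, $u\in\ker B$, equal to $1$ gives the quantum torus of $L=\Z^n/\ker B$. The \emph{reduced quantum algebra} of $Q$ is the image in this torus of the span of those theta functions which are Laurent polynomials. Classically, $X^e$ becomes the monomial $x^{Be}$, and $\varphi$ acts on $K$ by the reduced cluster map of \cite{FH}.

\subsection{Positive systems}
\begin{definition}
A \emph{positive system} consists of a subalgebra $\A_v\subset\T_v$, a $\Z[v^{\pm1}]$-basis $\{\theta_p\}_{p\in I}$ of $\A_v$ containing $1$, and a $\Z[v^{\pm1}]$-algebra automorphism $\varphi$ of $\A_v$, subject to the following conditions.
\begin{itemize}
\item[(P1)] The Laurent coefficients of the $\theta_p$, and their structure constants, belong to $\Z_{\ge0}[v^{\pm1}]$.
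\item[(P2)] The specializations $\bar\theta_p$ are linearly independent. Their $\Z$-span is denoted by $\A$.
\item[(P3)] The map $\varphi$ permutes the basis, and the induced automorphism of $\A$ is the restriction of an automorphism $\varphi$ of $K$.
\item[(P4)] If $0\ne w\in\A$ and $\varphi^k(w)=cw$, where $k\ge1$ and $c\in K$ is fixed by $\varphi^k$, then $c=\pm1$.
\end{itemize}
We write $\varphi(\theta_p)=\theta_{\varphi(p)}$.
\end{definition}

\begin{proposition}\label{theta}
In the setting of Theorem \ref{main}, the theta functions which are Laurent polynomials form a positive system containing the quantum cluster algebra. In the setting of Theorem \ref{main2}, the reduced quantum algebra is a positive system. In both cases $\A$ is contained in the classical upper cluster algebra.
\end{proposition}

The proof is given in the appendix.

\subsection{Recurrent elements}
Let $\sigma$ be an automorphism of $K$ with fixed field $K^\sigma$. Casorati's criterion says that $f_1,\dots,f_r\in K$ are linearly independent over $K^\sigma$ if and only if
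\[
W(f_1,\dots,f_r):=\det\big(\sigma^{i-1}(f_j)\big)_{1\le i,j\le r}\ne0 .
\]
Hence, for $0\ne P\in K^\sigma[T]$, the kernel of $P(\sigma)$ on $K$ has dimension at most $\deg P$ over $K^\sigma$.

We call $f\in K$ \emph{recurrent} if $(\sigma^t f)_t$ satisfies a nontrivial linear recurrence over $K$ for all large $t$. By the criterion, this means that the orbit of $f$ spans a finite-dimensional $K^\sigma$-space. In particular, $f$ is then also recurrent for every power of $\sigma$.

Let $P_f\in K^\sigma[T]$ be the monic polynomial of least degree with $P_f(\sigma)f=0$. Then $P_f(0)\neq0$. If $r=\deg P_f$, the Hankel determinant
\[
H_f=\det(\sigma^{i+j}f)_{0\le i,j<r}
\]
is nonzero. Thus $P_f$ is also the minimal recurrence of the sequence over any extension of $K$.

We use two further facts about linear recurrent sequences. The first is Fatou's lemma: if all the $\sigma^tf$ lie in the factorial ring $\T$, then $P_f\in\T[T]$. The second is the Hadamard quotient theorem.

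\begin{theorem}[\cite{vdP,Ru}]\label{HQT}
Let $(u_t)$ and $(w_t)$ be linear recurrent sequences in a field of characteristic zero, with $w_t\ne0$ for all $t$. If the quotients $u_t/w_t$ lie in a finitely generated ring, then they form a linear recurrent sequence.
\end{theorem}

\section{Classical linear relations in a positive system}

In this section we fix a positive system in which every element of $\A$ is recurrent for $\varphi$.

The $\varphi$-periodic elements of $K$ form an algebraic extension of $K^\varphi$. This extension is finite, because $K$ is finitely generated. So we may choose $N\ge1$ such that $\psi=\varphi^N$ fixes every periodic element of $K$. Put $\kk=K^\psi$. From now on $W$, $P_f$ and $H_f$ refer to $\sigma=\psi$.

Let $I_0\subset I$ be the set of indices with finite $\varphi$-orbit. By (P2), $\psi$ fixes each of them. Conversely, the expansion of a periodic element involves only indices in $I_0$. Therefore
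\[
\ZZ_v:=\bigoplus_{p\in I_0}\Z[v^{\pm1}]\theta_p,\qquad \ZZ:=\bigoplus_{p\in I_0}\Z\bar\theta_p
\]
are the subalgebras of periodic elements of $\A_v$ and $\A$. Both are fixed pointwise by $\psi$.

\begin{lemma}\label{cramer}
Let $f_1,\dots,f_r\in\A$ be a $\kk$-basis of a $\psi$-stable subspace $Y\subset K$. Then $0\neq W(f_1,\dots,f_r)\in\ZZ$. For $g\in Y\cap\A$, let $W_j(g)$ be obtained from this determinant by replacing $f_j$ with $g$. Then $W_j(g)\in\ZZ$ and
\[
W(f_1,\dots,f_r)\,g=\sum_jW_j(g)f_j .
\]
\end{lemma}

\begin{proof}
Put $W=W(f_1,\dots,f_r)\in\A$. We have $\psi(W)=cW$, where $c\in\kk$ is the determinant of $\psi$ on $Y$. By (P4), $c=\pm1$. So $W$ is periodic and lies in $\ZZ$.

Write $g=\sum\lambda_jf_j$ with $\lambda_j\in\kk$. Cramer's rule gives $W_j(g)=\lambda_jW$. This element lies in $\A$ and is fixed by $\psi$.
\end{proof}

In particular, for $f\in\A$ the coefficients of $P_f$ lie in the field of fractions $\kk_0$ of $\ZZ$.

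\begin{proposition}\label{simple}
For every $f\in\A$, the polynomial $P_f$ has no multiple root.
\end{proposition}

\begin{proof}
Suppose that $G^2$ divides $P_f$, where $G\in\kk_0[T]$ is monic and irreducible of degree $n$. The element $h=(P_f/G^2)(\psi)f$ has minimal polynomial $G^2$ over $\kk$. Hence
\[
V:=\kk_0[\psi]h\cong\kk_0[T]/(G^2),
\]
and a $\kk_0$-basis of $V$ is linearly independent over $\kk$.

Let $\gamma$ be a root of $G$. It is simple and nonzero. So $T\mapsto\gamma(1+\epsilon)$ identifies $V$ with $\kk_0(\gamma)[\epsilon]/(\epsilon^2)$. Choose a $\kk_0$-basis $e_1,\dots,e_n$ of $\kk_0(\gamma)$, and let $u_j,w_j\in V$ correspond to $e_j,\epsilon e_j$. After multiplying them all by one nonzero element of $\ZZ$, we may assume that they lie in $\A$. Viewing $u$ and $w$ as column vectors, we have
\[
\psi(w)=Aw,\qquad\psi(u)=A(u+w)
\]
for some $A\in GL_n(\kk_0)$.

Adjoin a $\psi$-fixed element $\eta$ with $\eta^2=0$. The vector $y=w+\eta u$ satisfies $\psi(y)=(1+\eta)Ay$. Write $W(y_1,\dots,y_n)=b+\eta a$ with $a,b\in\A$. Then
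\[
\psi(b+\eta a)=(1+\eta)^n\det(A)\,(b+\eta a).
\]
By Lemma \ref{cramer}, $b=W(w_1,\dots,w_n)$ is a nonzero element of $\ZZ$. Hence $\det A=1$, and
\[
\psi^t(a)=a+tnb\qquad(t\in\Z).
\]
These elements involve only finitely many basis elements. Since $\psi$ permutes the basis, $a$ is periodic. This contradicts $b\ne0$.
\end{proof}

\begin{lemma}\label{split}
There is a finite extension $E$ of $K$ in which all the polynomials $P_f$, $f\in\A$, split.
\end{lemma}

\begin{proof}
The field of fractions of $\A$ is a subfield of $K$. So it is generated by finitely many elements $f_1,\dots,f_s\in\A$. Let $\Gamma\subset\overline K^{\times}$ be the group generated by the roots of $P_{f_1},\dots,P_{f_s}$, and put $E=K(\Gamma)$.

Given $f\in\A$, write $wf=u$ with $u,w\in\Z[f_1,\dots,f_s]$ and $w\ne0$. By Proposition \ref{simple}, the sequences $\psi^t(u)$ and $\psi^t(w)$ are $\overline K$-linear combinations of the sequences $\gamma^t$, $\gamma\in\Gamma$. Likewise
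\[
\psi^t(f)=\sum_\gamma c_\gamma\gamma^t,
\]
where $\gamma$ runs over the roots of $P_f$ and every $c_\gamma$ is nonzero.

Let $g_t$ be the part of this sum indexed by one coset different from $\Gamma$. Distinct geometric sequences are linearly independent, so $\psi^t(w)g_t=0$ for all $t$. Since $\psi^t(w)\neq0$, we get $g_t=0$. Hence all roots of $P_f$ lie in $\Gamma$.
\end{proof}

We now sort the basis by the growth of its orbits. Fix a basis of $L$, so that elements of $\T$ are functions on $(\mathbb C^\times)^m$. Put $\|\xi\|=\max_i\max(|\xi_i|,|\xi_i|^{-1})$.

\begin{definition}
For a real number $\rho\ge1$, let $I(\rho)$ be the set of $p\in I$ with the following property. For every $\xi\in\mathbb R_{>0}^m$ there is a constant $c$ such that
\[
\bar\theta_{\psi^t(p)}(\xi)\le c\,\big(\rho\|\xi\|^\rho\big)^t\qquad\text{for all }t\ge0 .
\]
\end{definition}

\begin{lemma}\label{closed}
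We have the following.
\begin{enumerate}
\item The sets $I(\rho)$ increase with $\rho$, exhaust $I$, and are stable under $\psi^{\pm1}$.
\item Let $z\in I_0$ and $p\in I(\rho)$. If $\theta_{p'}$ occurs in $\theta_z\theta_p$ or in $\theta_p\theta_z$, then $p'\in I(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fatou's lemma, the sequence $\psi^t(\bar\theta_p)$ satisfies a monic recurrence with coefficients in $\T$. For large $\rho$, the sum of their absolute values at any $\xi$ is at most $\rho\|\xi\|^\rho$. Induction on $t$ then gives $p\in I(\rho)$. The other assertions are immediate.

(2) By (P1), the coefficient of $\theta_{p'}$ specializes to a positive integer, and all terms of the product are nonnegative at $\xi\in\mathbb R_{>0}^m$. Applying $\psi^t$, which fixes $\theta_z$, we obtain
\[
\bar\theta_{\psi^t(p')}(\xi)\le\bar\theta_z(\xi)\,\bar\theta_{\psi^t(p)}(\xi).\qedhere
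\]
\end{proof}

\begin{proposition}\label{finite}
The $\kk$-span $Y_\rho$ of $\{\bar\theta_p\mid p\in I(\rho)\}$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $g=\bar\theta_p$ with $p\in I(\rho)$, and let $\xi\in(\mathbb C^\times)^m$. By (P1),
\[
|\psi^t(g)(\xi)|\le\psi^t(g)(|\xi_1|,\dots,|\xi_m|).
\]
If $H_g(\xi)\ne0$, then $P_g(\xi;T)$ is the minimal recurrence of the numerical sequence $\psi^t(g)(\xi)$. Its roots therefore have absolute value at most $\rho\|\xi\|^\rho$. By continuity, this bound holds for every $\xi$.

Let $G$ be a monic irreducible factor of $P_g$ in $K[T]$. Gauss's lemma gives $G\in\T[T]$, and Lemma \ref{split} gives $\deg G\le e:=[E:K]$. So every coefficient $c$ of $G$ is an integral Laurent polynomial satisfying
\[
|c(\xi)|\le\big(2\rho\|\xi\|^\rho\big)^e\qquad\text{for all }\xi .
\]
By Cauchy's estimates, the exponents of $c$ lie in $[-e\rho,e\rho]^m$, and its coefficients have absolute value at most $(2\rho)^e$. Thus only finitely many polynomials $G$ can occur.

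By Proposition \ref{simple}, only finitely many polynomials $P_g$ occur. Their least common multiple $P\in\kk[T]$ satisfies $P(\psi)Y_\rho=0$. Hence $\dim_\kk Y_\rho\le\deg P$.
\end{proof}

To use this in the quantum setting, we turn it into a count of basis elements. For a Laurent polynomial $f$, let $|f|$ be the largest sup-norm of an exponent of $f$. Condition (P1) gives $|\theta_p|=|\bar\theta_p|$. It also gives
\begin{equation}\label{subadd}
|\theta_{p''}|\le|\theta_p|+|\theta_{p'}|\quad\text{whenever $\theta_{p''}$ occurs in $\theta_p\theta_{p'}$.}
\end{equation}
Set
\[
h(R)=\#\{p\in I_0\mid|\theta_p|\le R\},\qquad h_\rho(R)=\#\{p\in I(\rho)\mid|\theta_p|\le R\}.
\]
By (P2) we have $1\le h(R)\le(2R+1)^m$.

\begin{proposition}\label{count}
For every $\rho$ there are constants $r,c\ge1$ such that $h_\rho(R)\le r\,h(cR)$ for all $R\ge1$.
\end{proposition}

\begin{proof}
We first show that $|\psi(f)|\le c_0|f|$ for all $f\in\A$, where $c_0$ is independent of $f$. Write the images under $\psi$ of the coordinates of the torus as $A_i/B_i$ with $A_i,B_i\in\T$. Put $U=\prod_i(A_iB_i)^{|f|}$. Both $|U|$ and $|U\psi(f)|$ are bounded by a fixed multiple of $|f|$. The Newton polytope of $U\psi(f)$ is the sum of those of $U$ and $\psi(f)$, which proves the bound.

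By Proposition \ref{finite} and Lemma \ref{closed}(1), the space $Y_\rho$ is finite-dimensional and $\psi$-stable. Choose a basis $f_1,\dots,f_r\in\A$ of it. By Lemma \ref{cramer}, the map
\[
g\longmapsto(W_1(g),\dots,W_r(g))
\]
is an injective $\Z$-linear map from $Y_\rho\cap\A$ to $\ZZ^r$.

Expanding the determinant gives $W_j(g)=\sum_{i<r}b_{ij}\psi^i(g)$, with fixed elements $b_{ij}\in\A$. Take $g=\bar\theta_p$, where $p\in I(\rho)$ and $|\theta_p|\le R$. By the first paragraph and \eqref{subadd}, $W_j(g)$ is a combination of elements $\bar\theta_{p'}$ with $|\theta_{p'}|\le cR$, for a constant $c$. Since $W_j(g)\in\ZZ$, only indices $p'\in I_0$ occur. Comparing ranks proves the inequality.
\end{proof}

\section{Quantum linear relations}

\subsection{Bimodules of finite rank}
We keep the assumptions of Section 3. Let $D\subset\F$ be the skew field of fractions of $\ZZ_v$, and let $C$ be its center. The automorphism $\varphi$ extends to the skew field of fractions of $\A_v$. It preserves $D$ and $C$, and $\psi$ fixes $D$ pointwise.

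Let $M_\rho$ be the $\Z[v^{\pm1}]$-span of $\{\theta_p\mid p\in I(\rho)\}$. By Lemma \ref{closed}, it is a $\psi$-stable $\ZZ_v$-bimodule, and the $M_\rho$ exhaust $\A_v$.

\begin{proposition}\label{bimod}
We have $DM_\rho=M_\rho D$. This $D$-bimodule is finite-dimensional both as a left and as a right vector space.
\end{proposition}

\begin{proof}
Suppose that $\theta_{p_1},\dots,\theta_{p_s}\in M_\rho$ are left linearly independent over $D$. Let $R\ge\max_i|\theta_{p_i}|$ and $R\geq1$. The $s\,h(R)$ products
\[
\theta_z\theta_{p_i}\qquad(z\in I_0,\ |\theta_z|\le R,\ 1\le i\le s)
\]
are linearly independent over $\Z[v^{\pm1}]$. By Lemma \ref{closed}(2) and \eqref{subadd}, they lie in the span of the $\theta_p$ with $p\in I(\rho)$ and $|\theta_p|\le2R$. Proposition \ref{count} therefore gives
\[
s\,h(R)\le h_\rho(2R)\le r\,h(2cR).
\]
Iterating, we get $(s/r)^k\le h((2c)^kR)\le(2(2c)^kR+1)^m$ for every $k\ge1$. It follows that $s\le r(2c)^m$. So $DM_\rho$ has finite left dimension. The same argument shows that $M_\rho D$ has finite right dimension.

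Right multiplication by a nonzero element of $\ZZ_v$ is an injective left $D$-linear endomorphism of $DM_\rho$. It is therefore bijective. Hence $DM_\rho$ is stable under right multiplication by $D$, that is, $DM_\rho=DM_\rho D$. By symmetry, $M_\rho D=DM_\rho D$.
\end{proof}

\begin{theorem}\label{abstract}
Consider a positive system in which every element of $\A$ is recurrent. Then every $f\in\A_v$ satisfies a relation \eqref{rel} with $\varphi$-invariant coefficients $a_j\in C$ and $a_0\ne0$.
\end{theorem}

\begin{proof}
Choose $\rho$ with $f\in M_\rho$, and put $V=DM_\rho$. Then $\psi$ is a bimodule automorphism of $V$.

Let $\mathcal E$ be the set of right $D$-linear endomorphisms of $V$. It is a left vector space over $D$, by $(aS)(x)=aS(x)$. Evaluation on a right basis of $V$ embeds $\mathcal E$ in a finite direct sum of copies of $V$. By Proposition \ref{bimod}, $\mathcal E$ has finite left dimension. So there is a least $k$ for which
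\[
\psi^k+\sum_{j<k}b_j\psi^j=0\quad\text{on }V,\qquad b_j\in D .
\]
Since $\psi$ is invertible, minimality gives $b_0\ne0$.

Let $a\in D$ and $x\in V$. Evaluate the relation at $ax$, and subtract $a$ times its value at $x$. As $\psi(ax)=a\psi(x)$, we obtain
\[
\sum_{j<k}(b_ja-ab_j)\,\psi^j(x)=0 .
\]
The minimality of $k$ forces $b_ja=ab_j$. Thus
\[
P_0=T^k+\sum_{j<k}b_jT^j\in C[T].
\]

Let $\varphi$ act on $C[T]$ through the coefficients, and put $P=\prod_{i=0}^{N-1}\varphi^i(P_0)$. This polynomial is monic, has $\varphi$-invariant coefficients, and satisfies $P(0)\ne0$. Since $C$ is commutative and fixed by $\psi$, we have $P(\psi)f=0$. Applying $\varphi^t$ gives \eqref{rel}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Assume (1), and take the positive system of Proposition \ref{theta}. Write $f\in\A$ as $u/w$, where $u$ is a polynomial and $w$ is a monomial in the classical initial variables. Sums and products of linear recurrent sequences are linear recurrent, and the frozen variables are periodic. So $(\varphi^t(u))_t$ and $(\varphi^t(w))_t$ are linear recurrent. Their quotients $\varphi^t(f)$ lie in the finitely generated ring $\T$. By Theorem \ref{HQT}, $f$ is recurrent.

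Theorem \ref{abstract} now gives (3) in both settings. The field $C$ commutes with $\ZZ_v$ by definition. This proves Theorem \ref{main2} and the last assertion of Theorem \ref{main}.

The implication (3)$\Rightarrow$(2) is clear. Assume (2). After multiplying a given recurrence on the left by a common denominator, we may suppose that its coefficients lie in $\T_v$. Divide them by the highest power of $v-1$ which divides all of them, and put $v=1$. This gives a nontrivial recurrence for $(\varphi^t(x_i))_t$, proving (1).
\end{proof}

The field $C$ quantizes the classical conserved quantities in the following sense. The $(v-1)$-adic valuation of $\T_v$ extends to $\F$, with residue field $K$. For $a,b$ in the valuation ring, the residue of $(ab-ba)/(v-1)$ defines the Poisson bracket $\{\bar a,\bar b\}$ on $K$. Let $\overline C\subset K$ be the residue field of $C$.

\begin{corollary}
Under the assumptions of Theorem \ref{abstract}, the coefficients of the minimal recurrences of the sequences $(\varphi^t(g))_t$, $g\in\A$, are algebraic over $\overline C$. They Poisson commute with one another and with every periodic element of $\A$.
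\end{corollary}

\begin{proof}
Write $g=\bar f$ with $f\in\A_v$. Multiply \eqref{rel} by a power of $v-1$ so that the least valuation of a coefficient is zero, and take residues. We obtain a nonzero polynomial in $\overline C[T]$ which is divisible by the minimal recurrence of $(\varphi^t(g))_t$. This proves the first assertion.

Since $C$ is the center of $D$, we have $\{\overline C,\overline C\}=\{\overline C,\ZZ\}=0$. In characteristic zero, a derivation which vanishes on a field vanishes on its algebraic extensions. This gives the second assertion.
\end{proof}

\subsection{Applications}
Let $Q$ be an acyclic affine quiver. Mutating once at every vertex, always at a sink, defines a cluster automorphism $\varphi$. Keller and Scherotzke \cite{KS} proved that it satisfies condition (1).

\begin{corollary}
For every acyclic quiver of type $\widetilde A$, $\widetilde D$ or $\widetilde E$, all elements of the reduced quantum algebra satisfy relations \eqref{rel} with commuting invariant coefficients. If the exchange matrix is invertible, the same holds for the quantum cluster algebra.
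\end{corollary}

\begin{proof}
The first statement is Theorem \ref{main2}. If $B$ is invertible, then $\Lambda$ is determined by $B$ and $d$, so it is preserved by $\varphi$. Now apply Theorem \ref{main}.
\end{proof}

Next let $Q$ be a bipartite recurrent quiver \cite{GP}. This means that mutating at all vertices of one colour reverses all arrows. Mutating successively at the two colours defines a cluster automorphism $\varphi$, and the orbits of the initial variables form the $T$-system of $Q$.

\begin{corollary}
Let $Q$ be a bipartite recurrent quiver.
\begin{enumerate}
\item If its exchange matrix is invertible, then its quantum $T$-system is linearizable if and only if its classical $T$-system is.
\item If $Q=\widetilde A_{2n-1}\otimes A_m$, then all elements of its reduced quantum algebra satisfy relations \eqref{rel}. If moreover $\gcd(n,m+1)=1$, then so do all its quantum cluster variables.
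\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a case of Theorem \ref{main}. In part (2), the classical $T$-system is linearizable by \cite{Py,GP}, so Theorem \ref{main2} applies. Up to the signs of its rows, the exchange matrix is the difference of the adjacency matrices in the two directions. This difference has eigenvalues
\[
2\cos\frac{\pi j}{n}-2\cos\frac{\pi k}{m+1}\qquad(0\le j<2n,\ 1\le k\le m).
\]
They are all nonzero exactly when $\gcd(n,m+1)=1$. In that case part (1) applies.
\end{proof}

\begin{remark}
We do not prove the classical conjecture of \cite{GP}. We show that each case of it implies its quantum version. Our argument does not determine the least order of the quantum relation, and we do not claim that its coefficients are Laurent polynomials. The skew-symmetrizable case is not covered, because there (P1) can fail for quantum theta functions.
\end{remark}

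\appendix
\section{Theta bases as positive systems}

We use the following results of Davison and Mandel \cite[Theorems 1.1 and 1.2]{DM}. They hold both for skew-symmetric quantum cluster algebras and for quantum cluster Poisson algebras.
\begin{itemize}
\item[(a)] The theta functions $\vartheta_p$ are pointed at $p$. Their Laurent coefficients and structure constants are positive, and they specialize to the theta functions of \cite{GHKK}.
\item[(b)] Those which are Laurent polynomials form a basis of a subalgebra lying between the quantum cluster algebra and the quantum upper cluster algebra.
\item[(c)] This based algebra does not depend on the choice of the initial seed.
\item[(d)] In the Poisson case, $\vartheta_{p+u}=X^u\vartheta_p$ for $u\in\ker B$.
\end{itemize}
For the reduced algebra we also use a result of Cheung, Magee, Mandel and Muller \cite[Theorem 3.10]{CMMM}: classical theta functions which are Laurent polynomials and have distinct $g$-vectors remain linearly independent when the principal coefficients are set equal to $1$.

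\begin{proof}[Proof of Proposition \ref{theta}]
Consider first a quantum cluster algebra, and let $\A_v$ be the subalgebra in (b). Conditions (P1) and (P2) follow from (a). Condition (P3) follows from (c), because $\varphi$ identifies the initial seed with another seed of the same pattern.

To check (P4), suppose that $\varphi^k(w)=cw$ and $\varphi^k(c)=c$. Then $c^tw=\varphi^{kt}(w)$ is a Laurent polynomial in every cluster, for every $t\in\Z$. By unique factorization, $\pm c$ is a Laurent monomial in every cluster. The columns of $\tilde B$ are nonzero, so no exchange binomial is a monomial. Comparing the initial cluster with its neighbours, we see that $\pm c$ is a monomial in the frozen variables.

Let $\nu_j$ be the order of vanishing in the frozen variable $x_j$, computed in the initial cluster. In each exchange relation, at most one of the two monomials is divisible by $x_j$. So a mutation remains a birational change of variables after putting $x_j=0$, and $\nu_j$ is the same valuation in every cluster. Choose $l\geq1$ such that $\varphi^{kl}$ fixes all frozen variables. Then $\varphi^{kl}$ preserves $\nu_j$. The equality $\varphi^{kl}(w)=c^lw$ gives $\nu_j(c)=0$ for all $j$. Hence $c=\pm1$.

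Now consider the reduced algebra of $Q$. By (d), the image $\theta_p$ of $\vartheta_p$ depends only on $p$ modulo $\ker B$. Condition (P1) is inherited from (a). The specialization $\bar\theta_p$ is the coefficient-free theta function with $g$-vector $Bp$. It lies in the upper cluster algebra, and (P2) follows from \cite{CMMM}.

Mutations send the monomials $X^u$, $u\in\ker B$, to monomials of the same kind. Together with (c) and (P2), this shows that $\varphi$ descends to an automorphism of $\A_v$ which permutes the $\theta_p$. Its classical limit is the restriction of the classical cluster automorphism to the field $K$ generated by the monomials $x^{Be}$. This field is stable under mutation, so (P3) holds.

Finally, $Q$ has no isolated vertex and no frozen vertex. The unique factorization argument above therefore gives $c=\pm1$ directly, which is (P4).
\end{proof}

\end{document}
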